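\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\MO}{MO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Lipschitz dependence on $s$]{Lipschitz dependence on $s$ for $W^{s,n/s}$-harmonic maps into closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\#_s\alpha$ be the least $W^{s,n/s}$-energy of a nontrivial class $\alpha\in\pi_n(\cN)$, where $\cN$ is any closed manifold. We prove that $\log((1-s)\#_s\alpha)$ is a Lipschitz function of $1/s$ on the whole range $0<s<1$, with a constant independent of $\alpha$, and we identify its limit at $s=1$. Consequently, minimizers exist in a generating set that is locally constant in $s$, with a quantitative interval of stability. Mazowiecka and Schikorra had obtained continuity and local stability for round spheres. We also show that, for general targets, the least energy need not be differentiable in $s$, and there need not be one generating set for all $s$.
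\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge1$ and let $\cN\subset\R^\nu$ be a smooth, closed, connected manifold. For $s\in(0,1)$ and $p=n/s$ we consider the conformally invariant energy
\[
 E_p(u)\coloneqq\int_{\S^n}\int_{\S^n}\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\dd x\dd y,
 \qquad u\colon\S^n\to\cN,
\]
where both distances are Euclidean. A map of finite energy has a free homotopy class \cite{BN}. For $\alpha\in\pi_n(\cN)$ we write $u\in\alpha$ if this is the free class determined by $\alpha$, and we set
\[
 \#_s\alpha\coloneqq\inf_{u\in\alpha}E_{n/s}(u).
\]
We assume $\pi_n(\cN)\ne\{0\}$ and write this group additively, even when $n=1$.

Because of bubbling, $\#_s\alpha$ need not be attained. The fractional Sacks--Uhlenbeck theory of Mazowiecka and Schikorra \cite{MS1} gives minimizers in a generating set of classes. How do this set and the numbers $\#_s\alpha$ change with $s$? For spheres, the same authors proved the following.

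\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{MS2}}]\label{th:MS}
Let $\cN=\S^\ell$, where $\ell\ge2$ or $\ell=n=1$. Then $s\mapsto\#_s\alpha$ is continuous on $(0,1)$ for each $\alpha$. Below a given energy level, the attained generators can be chosen locally constant in $s$.
\end{theorem}

Their proof uses the symmetries of the sphere, and its modulus of continuity deteriorates as the energy grows. General targets, as well as the behavior for $s\to1$ and $s\to0$, are left open in \cite[Remark 1.7]{MS2}. Much of the later work concerns maps between circles: after the existence result of \cite{KM}, Martino, Mazowiecka and Schikorra found the minimizers for $s>\frac14$ \cite{MMS2}, and showed that the identity is not minimizing for $s<\frac18$ \cite{MMS1}. For other targets, Detaille, Grzela and Mazowiecka \cite{DGM} obtained infinitely many attained classes at each fixed $s$.

We treat all targets, all classes and the whole range of $s$. It is convenient to normalize:
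\[
 \cE_p(u)\coloneqq(1-\tfrac np)E_p(u),\qquad m_s(\alpha)\coloneqq(1-s)\#_s\alpha .
\]
For smooth $u$, the Bourgain--Brezis--Mironescu formula \cite{BBM1} reads
\begin{equation}\label{eq:BBM}
 \lim_{p\to n}\cE_p(u)=\cE_n(u)\coloneqq\frac1n\int_{\S^n}\int_{\{\omega\in T_x\S^n:\,|\omega|=1\}}|\partial_\omega u(x)|^n\dd\omega\dd x .
\end{equation}
We therefore define
\[
 m_1(\alpha)\coloneqq\inf\Big\{\sum_{i=1}^k\cE_n(u_i)\colon\ k\ge1,\ \alpha=\alpha_1+\dots+\alpha_k,\ u_i\in\alpha_i\text{ smooth}\Big\}.
\]
For $n=2$ this is $\frac\pi2$ times the least Dirichlet energy in $\alpha$. Finally, put $\theta_t\coloneqq\inf_{\alpha\ne0}m_t(\alpha)$. This number is positive for every $t\in(0,1]$, by Lemma~\ref{la:gap} and Theorem~\ref{th:lip}.

Our first result is the stability of generators. It includes the endpoint $t=1$.

\begin{theorem}\label{th:gen}
There is $c=c(n,\cN)>0$ such that for every $t\in(0,1]$ there is a set $Y_t\subset\pi_n(\cN)\setminus\{0\}$ with the following properties.
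\begin{enumerate}
\item Every $\beta\in\pi_n(\cN)$ is a sum of classes $\alpha\in Y_t$ with $m_t(\alpha)\le m_t(\beta)$.
\item If $\alpha\in Y_t$, then $\#_s\alpha$ is attained for all $s\in(0,1)$ with
\[
 \Big|\frac1s-\frac1t\Big|\le c\,\frac{\theta_t}{m_t(\alpha)} .
\]
\end{enumerate}
\end{theorem}

Thus the generators needed up to the level $\Lambda$ persist on an interval of length comparable to $1/\Lambda$. Unlike in \cite{MS2}, the level is measured at $t$ only, because an energy may cross it at $s=t$.

Theorem~\ref{th:gen} follows from our second result, which is the core of the paper.

\begin{theorem}\label{th:lip}
There is $C=C(n,\cN)$ such that for all $\alpha\in\pi_n(\cN)\setminus\{0\}$ and all $s,t\in(0,1]$,
\begin{equation}\label{eq:lip}
 \big|\log m_s(\alpha)-\log m_t(\alpha)\big|\le C\,\Big|\frac1s-\frac1t\Big| .
\end{equation}
Moreover, for each $p_0>n$ there is $C'=C'(n,\cN,p_0)$ such that $p\mapsto\log m_{n/p}(\alpha)-C'p^2$ is concave on $[p_0,\infty)$.
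\end{theorem}

In particular, $(1-s)\#_s\alpha=(1+O(1-s))\,m_1(\alpha)$ as $s\to1$, uniformly in $\alpha$. The right-hand side of \eqref{eq:lip} has the correct order on the whole range, since dilating $\cN$ by $R$ multiplies $m_s(\alpha)$ by $R^{n/s}$. Both theorems are also sharp in the following sense.

\begin{theorem}\label{th:sharp}
Let $n\ge1$ and $0<s_2<s_1<1$. There is a closed connected manifold $\cN\subset\R^\nu$ with $\pi_n(\cN)\cong\Z_2\times\Z_2$ such that
\begin{enumerate}
\item the classes that are attained both at $s_1$ and at $s_2$ do not generate $\pi_n(\cN)$;
\item for some $\alpha$, the function $s\mapsto\#_s\alpha$ fails to be differentiable at a point of $(s_2,s_1)$.
\end{enumerate}
\end{theorem}

We record two consequences.

\begin{corollary}\label{co:gen}
Let $\pi_n(\cN)$ be finitely generated and let $s_0\in(0,1)$. Then $[s_0,1)$ is a finite union of intervals, on each of which one finite generating set is attained for every $s$.
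\end{corollary}

The second concerns the best constant $\bar C_{n,s}$ in the degree inequality of \cite[Theorem 0.6]{BBM3},
\begin{equation}\label{eq:degree}
 |\deg u|\le\bar C_{n,s}\,E_{n/s}(u),\qquad u\colon\S^n\to\S^n .
\end{equation}
It was shown in \cite[Corollary 1.6]{MS2} that $\bar C_{n,s}$ is lower semicontinuous in $s$.

\begin{corollary}\label{co:const}
The function $\log\big(\bar C_{n,s}/(1-s)\big)$ is Lipschitz in $1/s$. More generally, let $I\colon\pi_n(\cN)\to[0,\infty)$, $\kappa>0$, and $\bar C_s\coloneqq\sup_{\alpha\neq0}I(\alpha)/(\#_s\alpha)^\kappa$. If $0<\bar C_s<\infty$, then $\log\big(\bar C_s/(1-s)^\kappa\big)$ is Lipschitz in $1/s$.
\end{corollary}

Let us describe the proof. As in \cite{MS2}, an energy identity reduces Theorem~\ref{th:lip} to a conformally invariant estimate for minimizers, here Theorem~\ref{th:reg}. We obtain this estimate without using any structure of the target. A cut-and-paste argument shows that the energy decays exponentially in necks. This yields a length scale $\rho(x)$ below which the minimizer $u$ has small energy. Outside the necks, the volume of the metric $\rho^{-2}\dd x^2$ is at most proportional to the energy. We then test the Euler--Lagrange equation with the difference between $u$ and its mollification at a small multiple of $\rho$. By Jensen's inequality, large scales contribute almost with a sign, so small scales carry little energy. Near $s=1$ we use translations by multiples of $\rho$ instead.

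\begin{remark}
\leavevmode
\begin{enumerate}
\item We do not decide whether, for round spheres, one generating set is attained for all $s$. By Theorem~\ref{th:sharp}, a proof would have to use the geometry of the target.
\item Theorem~\ref{th:lip} shows that $(\#_s\alpha)^s$ stays between two positive constants as $s\to0$. We do not prove that it converges.
\end{enumerate}
\end{remark}

\subsection*{Notation}
Throughout, $p=n/s$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$ and $\cN$. Dependence on $p$ is displayed, as in $C^p$. Except in Section~\ref{s:identity}, we identify $\S^n$ with $\R^n\cup\{\infty\}$ by stereographic projection, which preserves all the energies. We write
\begin{gather*}
 \delta w(x,y)\coloneqq w(x)-w(y),\qquad \dd\mu\coloneqq\frac{\dd x\dd y}{|x-y|^{2n}},\\
 e_w(A)\coloneqq(1-s)\iint_{A\times\R^n}|\delta w|^p\dd\mu,\qquad
 \MO(w,A)\coloneqq\Big(\fint_A\fint_A|\delta w|^p\dd x\dd y\Big)^{1/p},
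\end{gather*}
and $e\coloneqq e_u$. A \emph{minimizer} is a map attaining $\#_s\alpha$ for some $\alpha\neq0$. We denote by $r_\cN$ half the reach of $\cN$. The nearest point projection $\Pi$ is smooth and $2$-Lipschitz on the $r_\cN$-neighborhood of $\cN$ \cite[Theorem 4.8]{F}.

\section{Preliminary results}\label{s:prelim}

Smooth maps are dense in $W^{s,p}(\S^n,\cN)$, and the homotopy class is locally constant in this space. It is represented by the projection of any sufficiently fine regularization. See \cite{BN} and \cite[Section 2]{MS1}. The next statement is \cite[Theorem 1.2]{VS}; we recall the argument.

\begin{proposition}\label{pr:sub}
For $s\in(0,1)$ we have $m_s(\alpha+\beta)\le m_s(\alpha)+m_s(\beta)$.
\end{proposition}

\begin{proof}
Take smooth $u\in\alpha$ and $v\in\beta$. After a small perturbation in $W^{s,p}$ and dilations, $v$ is constant outside $B(0,1)$ and $u$ is constant on $B(0,2^L)$. Join the two constants by $\sigma(L^{-1}\log_2|x|)$, where $\sigma$ is a fixed smooth path chosen so that the glued map lies in $\alpha+\beta$. Up to a constant, the glued map is the sum of $u$, $v$ and this radial map, whose energy is $O(L^{1-p})$. As $L\to\infty$, the functions $\delta u$ and $\delta v$ concentrate on disjoint sets in $L^p(\mu)$. Hence the energy of the glued map tends to $E_p(u)+E_p(v)$.
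\end{proof}

We need the Poincar\'e inequality of \cite{BBM2} with explicit dependence on $p$.

\begin{lemma}\label{la:poincare}
For every ball $B$ and every bounded $w$ we have $\MO(w,B)^p\le Cp\,e_w(B)$.
\end{lemma}

\begin{proof}
Let $D=\diam B$, and let $I(r)$ be the integral of $|\delta w|^p\dd x\dd y$ over the pairs in $B\times B$ with $|x-y|<r$. Dividing each segment into $k$ equal parts gives $I(D)\le k^{p+n}I(D/k)$. Multiply by $k^{n-p-1}$ and sum over $k\ge1$. We obtain $I(D)/(p-n)\le D^{2n}\iint_{B\times B}|\delta w|^p\dd\mu$.
\end{proof}

As in \cite{SU}, we mollify with a variable radius. Fix $0\le\varphi\in C_c^\infty(B(0,1))$ with integral one. For $h\ge0$ with Lipschitz constant $\lambda\le\frac14$, put
\[
 u_h(x)\coloneqq\int u(T_zx)\varphi(z)\dd z,\qquad T_zx\coloneqq x+h(x)z .
\]
The maps $T_z$ are bi-Lipschitz, and they change distances and the measure $\mu$ by factors $1+O(\lambda)$. Where $h>0$, we have for every $a\in\R^\nu$
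\begin{equation}\label{eq:moll}
\begin{gathered}
 |u_h(x)-a|+h(x)|\nabla u_h(x)|\le C\fint_{B(x,h(x))}|u-a|,\\
 \dist(u_h(x),\cN)\le C\MO\big(u,B(x,h(x))\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{la:gap}
If $\alpha\ne0$ and $s\in(0,1)$, then $m_s(\alpha)\ge c^p$.
\end{lemma}

\begin{proof}
Let $u$ be smooth with $\cE_p(u)<c^p$. By \eqref{eq:moll} and Lemma~\ref{la:poincare}, $\Pi\circ u_r$ is defined for all constant radii $r\in[0,\infty]$. This is a homotopy from $u$ to $u(\infty)$.
\end{proof}

We use the Euler--Lagrange equation only through the following inequality.

\begin{lemma}\label{la:EL}
If $u$ is a minimizer and $w\colon\R^n\to\R^\nu$ is bounded with finite energy, then
\[
 \Big|\iint|\delta u|^{p-2}\delta u\cdot\delta w\dd\mu\Big|\le C\iint|\delta u|^p\big(|w(x)|+|w(y)|\big)\dd\mu .
\]
\end{lemma}

\begin{proof}
Differentiating $E_p(\Pi(u+tw))$ at $t=0$ shows that the part of $w$ tangent to $\cN$ at $u$ does not contribute. The normal part satisfies $|\delta u\cdot w^\perp(x)|\le C|\delta u|^2|w(x)|$, and likewise at $y$.
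\end{proof}

\section{The energy identity for general targets}\label{s:identity}

For spheres the next theorem is \cite[Theorem 3.2]{MS2}; see also \cite{DK,DGM}. We give a proof for all $\cN$, based on the extension arguments of \cite{BBM3,VS}.

\begin{theorem}\label{th:identity}
Let $s\in(0,1)$ and $\alpha\ne0$. Then $\alpha=\alpha_1+\dots+\alpha_J$, where each $\alpha_j$ is nonzero, each $\#_s\alpha_j$ is attained, and $m_s(\alpha)=\sum_jm_s(\alpha_j)$.
\end{theorem}

\begin{proof}
Here constants may depend on $p$. View the unit ball of $\R^{n+1}$ as hyperbolic space, and extend $u\colon\S^n\to\cN$ by
\[
 U(a)\coloneqq\fint_{\S^n}u(y)\Big(\frac{1-|a|^2}{|a-y|^2}\Big)^n\dd y .
\]
This extension commutes with M\"obius maps and is $C$-Lipschitz for the hyperbolic metric. For $x\in\S^n$ we have $|rx-y|\ge\frac12|x-y|$, so Jensen's inequality gives
\[
 \dist(U(rx),\cN)^p\le C(1-r)^n\int_{\S^n}\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\dd y .
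\]
Integrating in polar coordinates, we see that $\{\dist(U,\cN)\ge r_\cN/4\}$ has hyperbolic volume at most $CE_p(u)$. By the Lipschitz bound, $\{\dist(U,\cN)\ge r_\cN/2\}$ is covered by $CE_p(u)$ hyperbolic unit balls.

Let $u_k\in\alpha$ be a smooth minimizing sequence. Along a subsequence, we can group these balls into a fixed number of hyperbolic balls $B(a_k^j,R)$, $1\le j\le J$, with $R$ fixed and with mutual distances tending to infinity. Choose orientation preserving M\"obius maps $T_k^j$ with $T_k^j(0)=a_k^j$. Along a further subsequence, $u_k\circ T_k^j\to v_j$ almost everywhere, where $v_j$ has finite energy. The extensions converge locally uniformly to the extension $V_j$ of $v_j$. Hence $\dist(V_j,\cN)\le r_\cN/2$ outside $B(0,R)$, and the restriction of $\Pi\circ V_j$ to $\partial B(0,R)$ represents the class of $v_j$. For large $k$, so does the restriction of $\Pi\circ U_k$ to $\partial B(a_k^j,R)$. Since $\Pi\circ U_k$ is continuous outside these balls, $\alpha=\alpha_1+\dots+\alpha_J$ with $v_j\in\alpha_j$.

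For $\sigma>0$, the set $K=\{(x,y)\colon|x-y|\ge\sigma\}$ has finite $\mu$-measure. If $i\ne j$, then $\mu(T_k^iK\cap T_k^jK)\to0$, because subsequences of $(T_k^j)^{-1}T_k^i$ converge almost everywhere to constants. Letting $k\to\infty$ and then $\sigma\to0$, we obtain the first inequality in
\[
 \sum_j\cE_p(v_j)\le m_s(\alpha)\le\sum_jm_s(\alpha_j)\le\sum_j\cE_p(v_j).
\]
The second is Proposition~\ref{pr:sub}. Thus equality holds throughout, and we discard the trivial classes.
\end{proof}

\section{Decay of the energy in necks}\label{s:neck}

In this section $u$ is a minimizer. The H\"older continuity of minimizers goes back to \cite{MS1}. We need a version for annuli, with control of all constants in terms of $p$.

\subsection{Cutting out an annulus}
Fix a center $a\in\R^n$. For $j\in\Z$ put
\begin{gather*}
 A_j\coloneqq\{2^j\le|x-a|<2^{j+1}\},\qquad \hat A_j\coloneqq A_{j-1}\cup A_j\cup A_{j+1},\\
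 b_j\coloneqq e(A_j),\qquad b_j^*\coloneqq\sum_{l\in\Z}2^{-|l-j|/2}\min\{b_l,1\}.
\end{gather*}

\begin{lemma}\label{la:annulus}
If $b_j^*\le\frac14$, then $\MO(u,\hat A_j)^p\le C^pb_j^*$.
\end{lemma}

\begin{proof}
Normalize $a=0$ and $j=0$. The assumption gives $b_l\le2b_0^*$ for $|l|\le2$. If $n\ge2$, then $\hat A_0$ is connected, and we apply Lemma~\ref{la:poincare} along chains of balls. In every dimension we have the trivial bound
\begin{equation}\label{eq:trivial}
 \MO(u,\hat A_0)^p\le C(1-s)^{-1}e(\hat A_0),
\end{equation}
which settles the case $n=1$, $p\ge2$.

Let $n=1$ and $p<2$. Let $c_\pm$ be the mean of $u$ on $\pm[1,2]$, and put $\bar u\coloneqq c_\pm$ on $\pm(0,\infty)$. On each interval $\pm[2^l,2^{l+2}]$ we have $\MO^p\le C\min\{b_l+b_{l+1},1\}$. Chaining these intervals gives
\[
 I\coloneqq\int_\R\frac{|u-\bar u|^p}{(1+|x|)^2}\dd x
 \le C\sum_k2^{-|k|}(1+|k|)\sum_{|l|\le|k|+1}\min\{b_l,1\}\le Cb_0^* .
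\]
It remains to bound $|c_+-c_-|$. Take $X\in C_c^\infty(-2,2)$ with $X(x)=x$ on $[-1,1]$. Composing $u$ with the flow of $X$, changing variables and differentiating, we find
\[
 \iint|\delta u|^pK\dd x\dd y=0,\qquad
 K\coloneqq\partial_x\frac{X(x)}{(x-y)^2}+\partial_y\frac{X(y)}{(x-y)^2}.
\]
By Taylor's formula $K$ is bounded, and $|K|\le C(1+|x|)^{-2}(1+|y|)^{-2}$. For small $\sigma>0$, the integral of $K$ over $\{x>\sigma,\ y<-\sigma\}$ equals $(X(-\sigma)-X(\sigma))/(2\sigma)=-1$. Hence $\iint|\delta\bar u|^pK=-2|c_+-c_-|^p$. We use the inequality
\[
 \big||\delta u|^p-|\delta\bar u|^p\big|\le\vartheta|\delta\bar u|^p+C_\vartheta|\delta(u-\bar u)|^p
\]
with a small fixed $\vartheta$. It gives $2|c_+-c_-|^p\le|c_+-c_-|^p+CI$, and the lemma follows.
\end{proof}

\begin{lemma}\label{la:cut}
There is a constant $C_1\geq 2$ such that, for all $i\le k$,
\[
 \sum_{j=i}^kb_j\le C_1^{-p}\quad\Longrightarrow\quad\sum_{j=i}^kb_j\le C_1^p(b_i^*+b_k^*).
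\]
\end{lemma}

\begin{proof}
We may assume that $i<k$ and $b_i^*+b_k^*\le C_1^{-2p}$. Put
\[
 A\coloneqq A_i\cup A_k,\qquad S\coloneqq\sum_{j=i}^kb_j,\qquad
 \beta\coloneqq e(A)+\MO(u,A_i)^p+\MO(u,A_k)^p .
\]
Lemma~\ref{la:annulus} gives $\beta\le C^p(b_i^*+b_k^*)$. It therefore suffices to show that every $u\in\alpha$ with $S+\beta<c^p$, minimizing or not, satisfies
\begin{equation}\label{eq:cut}
 m_s(\alpha)\le\cE_p(u)-S+C^p\beta .
\end{equation}
By density we may take $u$ smooth.

For $j\in\{i,k\}$ choose $c_j\in\cN$ with $\fint_{A_j}|u-c_j|^p\le\beta$. Let $\chi_j$ be a standard cutoff function supported in $\{1.2\le2^{-j}|x-a|\le1.8\}$ and equal to one on $P_j\coloneqq\{1.4\le2^{-j}|x-a|\le1.6\}$. Put $h\coloneqq\frac14\dist(\cdot,\partial A_j)$ on these two annuli $A_j$, and $h\coloneqq0$ elsewhere. Define
\[
 v\coloneqq\Pi\big(u_h-\chi_i(u_h-c_i)-\chi_k(u_h-c_k)\big).
\]
By \eqref{eq:moll} and Lemma~\ref{la:poincare}, $\dist(u_{th},\cN)\le C\beta^{1/p}$ for $t\in[0,1]$. On the support of $\chi_j$ we also have $|u_h-c_j|+2^j|\nabla u_h|\le C\beta^{1/p}$. So $v$ is well defined and homotopic to $u$. It equals $u$ outside $A$ and $c_j$ on $P_j$. The maps $T_z$ preserve $A$, so $e_{u_h}(A)\le Ce(A)$. Since
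\[
 (1-s)\int_0^\infty\min\{r,1\}^pr^{-n-1}\dd r=\frac1n,
\]
we have $\cE_p(\chi_j(u_h-c_j))\le C^p\beta$. Hence $e_v(A)\le C^p\beta$.

The middle spheres of $P_i$ and $P_k$ divide $\R^n$ into an inner, a middle and an outer region. For each such region $\Omega$, let $v_\Omega$ equal $v$ on $\Omega$, extended by the constant $c_j$ across the sphere in $P_j$. Then $\alpha$ is a sum of three classes containing these three maps. We claim that
\begin{equation}\label{eq:pieces}
 \cE_p(v_\Omega)\le e(\Omega\setminus A)+Ce_v(A).
\end{equation}
Pairs in $\Omega\times\Omega$ contribute at most $e(\Omega\setminus A)+2e_v(A)$. Suppose that the sphere in $P_j$ bounds $\Omega$, and let $\Omega_j$ be its other side. For $x\in\Omega\setminus P_j$,
\[
 \int_{\Omega_j}|x-y|^{-2n}\dd y\le C\int_{P_j}|x-y|^{-2n}\dd y ,
\]
while $v(x)=c_j$ for $x\in P_j$. So $\Omega\times\Omega_j$ contributes at most $Ce_v(P_j)$. For the middle region we also use $\mu(\Omega_i\times\Omega_k)\le C\mu(P_i\times P_k)$. This proves \eqref{eq:pieces}.

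The middle map has energy at most $S+C^p\beta$, so it is null-homotopic by Lemma~\ref{la:gap}. Proposition~\ref{pr:sub} and \eqref{eq:pieces} for the other two maps give \eqref{eq:cut}.
\end{proof}

We now iterate by a weighted form of hole filling.

\begin{lemma}\label{la:decay}
There are $\eta_p=c^p$ and $\gamma=c^p$ with the following property. Let $J\subsetneq\Z$ be an interval, possibly unbounded, on which $b_j\le\eta_p$. Put $d(j)\coloneqq\dist(j,\Z\setminus J)$. Then $b_j^*\le C^p2^{-p\gamma d(j)}$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
We have $b_j^*\le C\eta_p+C2^{-d(j)/2}$. Choose $\eta_p$ and an integer $1\le d_0\le Cp$ so that $b_j^*\le\frac14C_1^{-2p}$ on the interval $\{d(j)\ge d_0\}$. For $i\le k$ in this interval, $\sum_{j=i}^kb_j\le\frac12C_1^{-p}$. This follows by induction on $k-i$: one more term keeps the sum below $C_1^{-p}$, and then Lemma~\ref{la:cut} restores the bound.

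Put $a_l\coloneqq\sum_{d(j)=l}b_j$ for $l\ge1$. For $d\ge d_0$, apply Lemma~\ref{la:cut} to the interval $\{j\colon d(j)\ge d\}$. At an infinite end we use that $b_j^*\to0$ as $|j|\to\infty$. We obtain
\[
 \sum_{l\ge d}a_l\le C^p\Big(2^{-d/2}+\sum_{l\ge1}2^{-|l-d|/2}a_l\Big).
\]
Let $Q\ge\max\{4,d_0\}$ be an integer, let $T\ge1$, and put $w_d\coloneqq\min\{2^{d/Q},T\}$. Multiplying by $w_d$ and summing over $d\ge d_0$ gives
\[
 \frac Q2\sum_{l\ge2Q}w_la_l\le C_2^p\Big(1+\sum_{l\ge1}w_la_l\Big),
\]
with $C_2$ independent of $Q$ and $T$. Also $\sum_{l<2Q}w_la_l\le16Q$. Choose $Q$ with $4C_2^p\le Q\le C^p$, absorb the sum on the right, and let $T\to\infty$. This gives $\min\{b_j,1\}\le C^p2^{-d(j)/Q}$ for all $j$. The claim follows for any $\gamma\le1/(pQ)$.
\end{proof}

\subsection{A length scale adapted to the minimizer}
The function $\rho$ below is the local feature size used in mesh generation. We estimate $\int\rho^{-n}$ by inserting points one at a time, an idea taken from that subject; see \cite{Sh}.

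\begin{proposition}\label{pr:scale}
Let $0<\eta\le c^p$. There are a $\frac1{100}$-Lipschitz function $\rho\colon\R^n\to(0,\infty)$ and at most $2\cE_p(u)/\eta$ families of annuli
\[
 \cA_{k,L}\coloneqq\{2^{L+2}r_k<|x-z_k|<2^{-L-2}R_k\},\qquad L\ge0,\quad 0<r_k\le R_k\le\infty,
\]
with the following properties. Put $\dd V\coloneqq\rho^{-n}\dd x$, $\Theta_0\coloneqq\R^n$, and $\Theta_L\coloneqq\bigcup_k\cA_{k,L}$ for $L\ge1$.
\begin{enumerate}
\item For every $x$ we have $e(B(x,20\rho(x)))<\eta$. The map $u$ is continuous on $\S^n$, and
\begin{equation}\label{eq:holder}
 |u(x)-u(y)|\le C^p\big(|x-y|/\rho(x)\big)^\gamma\qquad\text{if }|x-y|\le2\rho(x).
\end{equation}
\item On the neck $\cA_{k,0}$ we have $\frac1{200}|x-z_k|\le\rho(x)\le\frac1{50}|x-z_k|$. Lemma~\ref{la:decay} applies with center $z_k$ and $J=\{j\colon A_j\subset\cA_{k,0}\}$.
\item We have
\begin{equation}\label{eq:thickthin}
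 V(\R^n\setminus\Theta_L)\le CL\,\frac{\cE_p(u)}\eta,\qquad e(\Theta_L)\le C^p2^{-\gamma L}\,\frac{\cE_p(u)}\eta .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Call an open ball $B$ heavy if $e(B)\ge\eta$. Heavy balls exist by Lemma~\ref{la:gap}, and their radii are bounded below. Select disjoint heavy balls successively, each time with radius at most twice the infimum of the available radii. The process stops after at most $\cE_p(u)/\eta$ steps. If $B$ is heavy, then $5B$ contains the first selected ball that meets $B$. Let $Z$ consist of two points from each selected ball. Let $f(x)$ be the distance from $x$ to the second nearest point of $Z$, and put $\rho\coloneqq f/100$. Then $B(x,20\rho(x))$ is not heavy.

For $x'\in B(x,10\rho(x))$, Lemma~\ref{la:decay} with center $x'$ gives $e(B(x',r))\le C^p(r/\rho(x))^{p\gamma}$ for $r\le10\rho(x)$. Lemma~\ref{la:poincare} and Campanato's telescoping argument give \eqref{eq:holder}. Continuity at $\infty$ follows by changing the pole. This proves (1).

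Order $Z$ so that each $z_k$, $k\ge2$, is a point of $Z$ farthest from $\{z_1,\dots,z_{k-1}\}$. Let $r_k\le R_k$ be the distances from $z_k$ to its nearest and second nearest predecessors, with $R_2=\infty$. Every point of $Z$ is within $r_k$ of a predecessor of $z_k$. Hence no point of $Z$ lies in $\{2r_k<|x-z_k|<R_k-r_k\}$. It follows that $\frac12|x-z_k|\le f(x)\le2|x-z_k|$ on $\cA_{k,0}$. Each $A_j\subset\cA_{k,0}$ is thus covered by $C$ balls that are not heavy, so $b_j\le C\eta\le\eta_p$. This proves (2). Summing the bound of Lemma~\ref{la:decay} over $j$ and $k$ gives the second inequality in \eqref{eq:thickthin}.

For the first, define $f_k$ like $f$ using only $z_1,\dots,z_k$, with $f_1=\infty$. Where $f_k(x)<f_{k-1}(x)$, the point $z_k$ is one of the two nearest points. There we have
\[
 f_k(x)\ge\max\{|x-z_k|,r_k/2\},\qquad f_{k-1}(x)\le|x-z_k|+R_k\le f_k(x)+R_k .
\]
Consequently
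\[
 0\le f_k^{-n}-f_{k-1}^{-n}\le C\min\big\{r_k^{-n},\ |x-z_k|^{-n},\ R_k|x-z_k|^{-n-1}\big\}.
\]
For $L\ge1$, the integral of the right-hand side over $\R^n\setminus\cA_{k,L}$ is at most $CL$. Summing over $k$ finishes the proof.
\end{proof}

The following consequence is needed only for Theorem~\ref{th:sharp}.

\begin{lemma}\label{la:diam}
Let $n<p_1\le p\le p_2$, and let $u$ be a minimizer with $\cE_p(u)\le\Lambda$. Then $\diam u(\S^n)$ is bounded in terms of $n,p_1,p_2,\Lambda$ and a lower bound for the reach of $\cN$.
\end{lemma}

\begin{proof}
In this range we may prove Lemma~\ref{la:annulus} by \eqref{eq:trivial}. Then $\cN$ enters Lemma~\ref{la:gap} and the constants of this section only through $r_\cN$. Fix $\eta$, and fix $L$ so large that $b_j^*\le\frac14$ whenever the annulus $A_j$ centered at $z_k$ meets $\cA_{k,L}$. By Lemmas~\ref{la:annulus} and \ref{la:decay}, the sum of $\MO(u,\hat A_j)$ over these $j$ is bounded. Together with \eqref{eq:holder}, this bounds $\diam u(\cA_{k,L})$.

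Choose a maximal family of disjoint balls $B(x,\rho(x)/5)$ with centers outside $\Theta_L$. They avoid $\Theta_{L+1}$, so their number is bounded by \eqref{eq:thickthin}. The corresponding balls $B(x,\rho(x))$ cover $\R^n\setminus\Theta_L$. Hence the connected set $u(\R^n)$ is covered by a bounded number of sets of bounded diameter.
\end{proof}

\section{Global estimates in the conformal scaling}\label{s:reg}

Part (1) of the next theorem extends \cite[Theorem 4.1]{MS2} to all targets, with a bound linear in the energy. Part (2) bounds the derivative of $\log\cE_q(u)$ at $q=p$.

\begin{theorem}\label{th:reg}
Let $u$ be a minimizer for the exponent $p>n$, and put $E\coloneqq E_p(u)$.
\begin{enumerate}
\item If $p\ge p_0>n$, then, with $C$ and $c$ depending also on $p_0$,
\[
 \iint_{\{|\delta u|\le\sigma\}}|\delta u|^p\dd\mu\le C\sigma^cE\qquad\text{for all }\sigma>0 .
\]
In particular, $E_q(u)\le CE_p(u)$ for $p-c/2\le q\le p$.
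\item With a constant depending only on $n$ and $\cN$,
\[
 \Big|\frac1{p-n}+\frac1E\iint|\delta u|^p\log|\delta u|\dd\mu\Big|\le C .
\]
\item There is $\eps_0=\eps_0(n,\cN)>0$ such that, if $p\le n+\eps_0$, then $u\in W^{1,n}(\S^n,\cN)$ and $\cE_n(u)\le(1+C(p-n))\,\cE_p(u)$.
\end{enumerate}
\end{theorem}

\subsection{The energy of small increments}
We first need a uniform approximation of $u$. The exponent in \eqref{eq:holder} is too small for this when $p$ is large. In that case we use a maximum principle in the spirit of Caffarelli \cite{C}.

\begin{lemma}\label{la:sup}
There are constants $\lambda_0>0$ and $K_0\ge1$ with the following property. Let $0<\lambda\le\lambda_0$, and let $\rho$ be given by Proposition~\ref{pr:scale} with $\eta=\lambda^{3p}$. Then $\|u-u_{t\rho}\|_\infty\le\lambda$ for $0\le t\le\lambda^{K_0}$.
\end{lemma}

\begin{proof}
For $p\le2n+2$ this follows from \eqref{eq:holder}. Let $p>2n+2$. Since $u$ is continuous on $\S^n$, the function $t\mapsto\|u-u_{t\rho}\|_\infty$ is continuous and vanishes at $0$. Suppose that it equals $\lambda$ at some $t\in(0,1]$. Put
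\[
 h\coloneqq t\rho,\qquad v\coloneqq u_h,\qquad g\coloneqq u-v,\qquad\psi\coloneqq(|g|^2-\lambda^2/4)_+ .
\]
The function $\psi$ is continuous, nonzero and compactly supported. Let a bar denote the mean of the values at $x$ and $y$. Since $\delta\psi\,\delta(|g|^2)\ge0$ and $|\delta\psi|\le2\bar\psi$,
\[
 \delta u\cdot\delta(\psi g)=\bar\psi\big(|\delta u|^2-\delta u\cdot\delta v\big)+\delta\psi\big(\tfrac12\delta(|g|^2)+\bar g\cdot\delta v\big)
 \ge\bar\psi\big(|\delta u|^2-C|\delta v|\big).
\]
Lemma~\ref{la:EL} with $w=\psi g$ gives
\[
 (1-C\lambda)\iint\bar\psi|\delta u|^p\dd\mu\le C\iint\bar\psi|\delta u|^{p-2}|\delta v|\dd\mu .
\]
By \eqref{eq:moll}, $|\delta v|\le C\min\{1,|x-y|/h(x)\}$. H\"older's inequality and $p/2\ge n+1$ now yield
\[
 \iint\psi(x)|\delta u|^p\dd\mu\le C^p\iint\psi(x)|\delta v|^{p/2}\dd\mu\le C^p\int\psi\,h^{-n}\dd x .
\]
So there is a point $x$ with $|g(x)|>\lambda/2$ and $\int|\delta u|^p|x-y|^{-2n}\dd y\le C^ph(x)^{-n}$. Define $r$ by $r^n=\eta^{1/2}h(x)^n$. This bound, and Lemma~\ref{la:poincare} on $B(x,h(x))$, give respectively
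\[
 \fint_{B(x,r)}|u-u(x)|^p\le C^p\eta^{1/2},\qquad\fint_{B(x,r)}|u-v(x)|^p\le C^p\eta^{1/2}.
\]
Thus $\lambda/2<|g(x)|\le C\lambda^{3/2}$, which is false for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg} (1)]
Fix $K\ge K_0$ with $K(1-n/p_0)\ge2$. For small $\lambda$, take $\rho$ as in Lemma~\ref{la:sup} and put
\[
 \kappa\coloneqq\lambda^K,\qquad h\coloneqq\kappa\rho,\qquad v\coloneqq u_h,\qquad
 W(x,y)\coloneqq\min\Big\{1,\Big(2-\frac{|x-y|}{\kappa h(x)}\Big)_+\Big\}.
\]
Lemma~\ref{la:EL} with $w=u-v$ gives
\begin{equation}\label{eq:test}
 E\le\iint|\delta u|^{p-1}|\delta v|\dd\mu+C\lambda E .
\end{equation}
We split the integral by means of $W$.

The maps $T_z$ change both $\mu$ and $|x-y|/h(x)$ by factors $1+O(\lambda)$. Hence they change $W$ by $O(\lambda)$. Jensen's inequality gives
\[
 \iint(1-W)|\delta v|^p\dd\mu\le\iint(1-W)|\delta u|^p\dd\mu+C\lambda E,
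\]
with $C$ independent of $p$. By Young's inequality, the same bound holds for $\iint(1-W)|\delta u|^{p-1}|\delta v|\dd\mu$.

Where $W>0$, estimate \eqref{eq:moll} with $a=u(x)$ gives
\[
 |\delta v(x,y)|^p\le C^p\,\frac{|x-y|^p}{h(x)^{p-n}}\int\frac{|u(x)-u(y')|^p}{|x-y'|^{2n}}\dd y' .
\]
Therefore $\iint W|\delta v|^p\dd\mu\le C^p\kappa^{p-n}E\le(C\lambda^2)^pE\le\lambda^pE$. By H\"older's inequality, $\iint W|\delta u|^{p-1}|\delta v|\dd\mu\le\lambda E$. Inserting both bounds in \eqref{eq:test}, we obtain
\begin{equation}\label{eq:smallscale}
 \iint_{\{|x-y|\le\kappa^2\rho(x)\}}|\delta u|^p\dd\mu\le\iint W|\delta u|^p\dd\mu\le C\lambda E .
\end{equation}

Take $L=\lambda^{-5p}$. By \eqref{eq:thickthin} and $2^{-\gamma L}\le1/(\gamma L)$, the pairs with $x\in\Theta_L$ contribute at most $C^p\lambda^{2p}E\le\lambda E$ to the energy. The set of pairs with $x\notin\Theta_L$ and $|x-y|>\kappa^2\rho(x)$ has $\mu$-measure at most
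\[
 C\kappa^{-2n}V(\R^n\setminus\Theta_L)\le C\lambda^{-(2K+8)p}E .
\]
Those among them with $|\delta u|\le\lambda^{2K+10}$ thus contribute at most $C\lambda E$. Together with \eqref{eq:smallscale}, this proves the estimate with $c=1/(2K+10)$. The bound for $E_q(u)$ follows by summing over dyadic values of $\sigma$.
\end{proof}

For $p\ge n+\eps_0$, part (2) follows from part (1) and $|\delta u|\le\diam\cN$. It remains to treat $p$ close to $n$.

\subsection{Uniform estimates as \texorpdfstring{$s\to1$}{s tends to 1}}
We use second differences, as is customary for the fractional $p$-Laplacian; see for instance \cite{BL}. Here they are taken along flows adapted to $\rho$.

\begin{proof}[Proof of Theorem~\ref{th:reg} (2) and (3) for $p\le n+\eps_0$]
Put $\eps\coloneqq p-n$ and $m\coloneqq\cE_p(u)$, so that $\eps E=pm$. Since $p\le n+1$, we may apply Proposition~\ref{pr:scale} with $\eta$ and $\gamma\in(0,1)$ independent of $p$. Set
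\[
 \beta\coloneqq\frac\gamma{2(n+1)},\qquad\eps_0\coloneqq\frac{\beta\gamma}2,\qquad
 \Gamma\coloneqq\begin{cases}1&\text{if }n\ge2,\\ \eps^{-1/2}&\text{if }n=1.\end{cases}
\]
Note that $\Gamma^\eps\le C$.

For $\omega\in\S^{n-1}$, let $\phi_\tau=\phi_\tau^\omega$ be the flow of the Lipschitz vector field $\rho\,\omega$. For $\tau\le1$ it changes $V$ and $\mu$ by factors $1+O(\tau)$, and it maps $\Theta_{L+1}$ into $\Theta_L$. We call $(x,y)$ a \emph{near pair} if $y=\phi^\omega_\tau(x)$ with $0<\tau\le1$. All other pairs with $x\neq y$ satisfy $|x-y|\ge\rho(x)/2$. On near pairs, polar coordinates give
\begin{equation}\label{eq:polar}
 \dd\mu=(1+O(\tau))\,\tau^{-n-1}\dd\tau\dd\omega\dd V(x).
\end{equation}
All these factors $1+O(\tau)$ are also bounded below. In the rest of the proof, single integrals and norms without further specification refer to $\dd V\dd\omega$. Put
\[
 G_\tau(x,\omega)\coloneqq\frac{u(\phi_\tau^\omega x)-u(x)}\tau,\qquad g(\tau)\coloneqq\int|G_\tau|^p .
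\]

\emph{Step 1: convergence of $G_\tau$.}
For bounded $w$, fixed $\omega$ and $\tau\le1$, we claim that
\begin{equation}\label{eq:nikolskii}
 \int_{\R^n}|w\circ\phi_\tau-w|^p\dd V\le C\tau^n\cE_p(w).
\end{equation}
Let $q(x)\coloneqq\fint_{B(x,4\tau\rho(x))}|w(y)-w(x)|^p\dd y$. Comparing both values with the mean of $w$ on $B(x,\tau\rho(x))$ gives $|w\circ\phi_\tau-w|^p\le C(q+q\circ\phi_\tau)$. Cover $\R^n$ by balls $B_i=B(x_i,\tau\rho(x_i))$ such that the balls $6B_i$ have bounded overlap. By Lemma~\ref{la:poincare}, $\int_{B_i}q\dd V\le C\tau^ne_w(6B_i)$. Summing proves \eqref{eq:nikolskii}. In particular $G_\tau\in L^p$.

Now take $w\coloneqq u\circ\phi_\tau-u$. Then $E_p(u+w)\le(1+C\tau)E$, and $\|w\|_\infty\le C\tau^\gamma$ by \eqref{eq:holder}. Lemma~\ref{la:EL} therefore gives
\[
 \iint\big(|\delta u+\delta w|^p-|\delta u|^p-p|\delta u|^{p-2}\delta u\cdot\delta w\big)\dd\mu\le C\tau^\gamma E .
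\]
If $n\ge2$, the integrand is at least $c|\delta w|^p$, so $E_p(w)\le C\tau^\gamma E$. If $n=1$, it is at least $\frac\eps2(|\delta u|+|\delta w|)^{p-2}|\delta w|^2$, and H\"older's inequality gives $E_p(w)\le C(\tau^\gamma/\eps)^{p/2}E$. In both cases $\cE_p(w)^{1/p}\le C\Gamma\tau^{2\beta}m^{1/p}$.

We have $G_{2\tau}-G_\tau=(w\circ\phi_\tau-w)/(2\tau)$. Since $\eps\le\beta$, estimate \eqref{eq:nikolskii} yields $\|G_{2\tau}-G_\tau\|_p\le C\Gamma\tau^\beta m^{1/p}$. So $G_{2^{-k}\tau}$ converges in $L^p$ as $k\to\infty$. On almost every line, the limit is the distributional derivative of $u$ along the flow. Hence $u\in W^{1,p}_{\rm loc}(\R^n)$, the limit is $G_0\coloneqq\rho\,\partial_\omega u$, and
\begin{equation}\label{eq:rate}
 \|G_\tau-G_0\|_p\le C\Gamma\tau^\beta m^{1/p},\qquad G_\tau=\frac1\tau\int_0^\tau G_0\circ\phi_t\dd t .
\end{equation}

\emph{Step 2: small and large values.}
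Let $L\ge0$ be an integer, and define $\tau_1$ by $\Gamma\tau_1^\beta=2^{-L}$. By \eqref{eq:polar} and \eqref{eq:thickthin}, there is $\tau\in(0,\tau_1)$ with
\[
 \int_{\Theta_L}|G_\tau|^p\le C\tau_1^{-\eps}e(\Theta_L)\le C2^{-\gamma L/2}m .
\]
By the two statements in \eqref{eq:rate}, the last bound holds first for $G_0$, and then for every $G_\tau$ with $0\le\tau\le1$. The layer $\Theta_L\setminus\Theta_{L+1}$ has $V$-measure at most $C(L+1)m$. Applying H\"older's inequality on each layer and summing, we find
\begin{equation}\label{eq:small}
 g(\tau)+\int|G_\tau|^{1/2}\le Cm,\qquad|g(\tau)-g(0)|\le C\Gamma\tau^\beta m\qquad(0\le\tau\le1).
\end{equation}
Next, $|G_\tau|\le\diam\cN/\tau$. For large $T$ take $\tau=2\diam\cN/T$. Then $|G_0|\le2|G_0-G_\tau|$ on $\{|G_0|>T\}$, so $\int_{\{|G_0|>T\}}|G_0|^p\le C(\Gamma T^{-\beta})^pm$. By \eqref{eq:small}, this holds for all $T\geq1$. With $T_0\coloneqq\Gamma^{1/\beta}$, integration against $\dd T/T$ gives
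\begin{equation}\label{eq:large}
 \int|G_0|^p\log^+\big(|G_0|/T_0\big)\le Cm .
\end{equation}

\emph{Step 3: the other pairs.} We claim that
\begin{equation}\label{eq:far}
 \iint_{\{|x-y|\ge\rho(x)/2\}}|\delta u|^{1/2}\dd\mu\le Cm .
\end{equation}
The pairs with $x\notin\Theta_1$ form a set of measure at most $CV(\R^n\setminus\Theta_1)\le Cm$. There are at most $Cm$ necks, so it suffices to bound the contribution of each neck by $C$. Use dyadic annuli about its center, with $J$ as in Proposition~\ref{pr:scale}. Lemmas~\ref{la:annulus} and \ref{la:decay}, together with the boundedness of $u$, give $\MO(u,\hat A_i)\le C2^{-\gamma d(i)}$ for all $i$. By chaining,
\[
 \fint_{A_j}\fint_{A_l}|\delta u|\dd x\dd y\le C2^{-\gamma(d(j)-|l-j|)} .
\]
Let $j\in J$. On the pairs in $A_j\times A_l$ with $|x-y|\ge\rho(x)/2$, the measure $\mu$ is at most $C2^{-n|l-j|}$ times normalized Lebesgue measure. The neck thus contributes at most
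\[
 C\sum_{j\in J}\sum_{l\in\Z}2^{-n|l-j|}\,2^{-\gamma(d(j)-|l-j|)/2}\le C .
\]
This proves \eqref{eq:far}. Together with \eqref{eq:polar} and \eqref{eq:small}, it shows that
\begin{equation}\label{eq:expansion}
 \eps E=\eps\int_0^1g(\tau)\tau^{\eps-1}\dd\tau+O(\eps m).
\end{equation}

\emph{Step 4: removing the factor $\Gamma$.} We claim that
\begin{equation}\label{eq:two}
 \int_0^1|g(\tau)-g(0)|\frac{\dd\tau}\tau\le Cm,\qquad\int|G_0|^p\log^+|G_0|\le Cm .
\end{equation}
For $n\ge2$ this follows from \eqref{eq:small} and \eqref{eq:large}. Let $n=1$, and let $l\ge c$ be the length of a shortest loop homotopic to $u$. Using this loop at constant speed as a competitor,
\begin{equation}\label{eq:geodesic}
 \eps E\le\eps l\int_{-l/2}^{l/2}\min\{|t|,\diam\cN\}^p\frac{(\pi/l)^2}{\sin^2(\pi t/l)}\dd t\le(1+C\eps)\,2l .
\end{equation}
In the parameter $\int\dd x/\rho$, which ranges over $\R$, the flow is a translation and $V$ is Lebesgue measure. In particular $g(\tau)\le g(0)$. For small $\tau$ and any $x$, join the consecutive points $u(\phi_{k\tau}x)$, $k\in\Z$, by shortest geodesics. By \eqref{eq:holder} and continuity at $\infty$, this gives a loop homotopic to $u$. Its length is at most $1+C\tau^\gamma$ times the sum of the chords. Averaging over $x$ and summing over $\omega=\pm1$, we get
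\[
 \int|G_\tau|\ge(1-C\tau^\gamma)\,2l\qquad(0\le\tau\le1).
\]
Hence $l\le Cm$ by \eqref{eq:small}. Since $t^p\ge t+\eps t\log t$, we also deduce from \eqref{eq:small} that
\begin{equation}\label{eq:lower}
 g(\tau)\ge2l+\eps\int|G_\tau|\log^+|G_\tau|-C(\tau^\gamma+\eps)m .
\end{equation}
Define $\tau_0$ by $\Gamma\tau_0^\beta=\eps$, so that $\tau_0^\eps\ge c$. In \eqref{eq:expansion}, use \eqref{eq:small} for $\tau\le\tau_0$ and \eqref{eq:lower} for $\tau>\tau_0$. This gives
\[
 \eps E\ge\tau_0^\eps g(0)+(1-\tau_0^\eps)\,2l-C\eps m .
\]
Comparison with \eqref{eq:geodesic} shows that $g(0)\le2l+C\eps m$. Now \eqref{eq:lower} yields
\[
 0\le g(0)-g(\tau)\le C(\tau^\gamma+\eps)m,\qquad\int|G_0|\log^+|G_0|\le Cm .
\]
We use the first bound for $\tau>\tau_0$ and \eqref{eq:small} for $\tau\le\tau_0$. Since $\eps\log(1/\tau_0)\le C$, this proves the first part of \eqref{eq:two}. For the second part, we have $|G_0|^p\le C|G_0|$ where $|G_0|\le T_0^2$. Elsewhere $\log|G_0|\le2\log(|G_0|/T_0)$, and \eqref{eq:large} applies.

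\emph{Step 5: conclusion.}
The function $t^p\log^+t$ is convex. So \eqref{eq:rate}, \eqref{eq:small} and \eqref{eq:two} give $\int|G_\tau|^p\,\big|\log|G_\tau|\big|\le Cm$ for all $\tau\in[0,1]$. On near pairs, $\log|\delta u|=\log\tau+\log|G_\tau|$. By \eqref{eq:polar} and \eqref{eq:far},
\[
 \iint|\delta u|^p\big(1+\eps\log|\delta u|\big)\dd\mu=\int_0^1g(\tau)(1+\eps\log\tau)\tau^{\eps-1}\dd\tau+O(m).
\]
We have $\int_0^1(1+\eps\log\tau)\tau^{\eps-1}\dd\tau=0$ and $|1+\eps\log\tau|\tau^\eps\le1$. Thus we may replace $g(\tau)$ by $g(\tau)-g(0)$, and the right-hand side is $O(m)$ by \eqref{eq:two}. Dividing by $\eps E=pm$ proves (2).

Finally, \eqref{eq:expansion} and \eqref{eq:two} give $g(0)=pm+O(\eps m)$. Since $t^n\le t^p+C\eps t^{1/2}$,
\[
 n\,\cE_n(u)=\int|G_0|^n\le g(0)+C\eps m\le(n+C\eps)m .
\]
As $u$ is continuous, the point $\infty$ is removable for $W^{1,n}$. This proves (3).
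\end{proof}

\section{Dependence on \texorpdfstring{$s$}{s}}

\subsection{The minimal energy: Proof of Theorem~\ref{th:lip}}

\begin{proof}[Proof of Theorem~\ref{th:lip}]
Put $f(p)\coloneqq\log m_{n/p}(\alpha)$, and fix $p\ge p_0>n$. Let $u_1,\dots,u_J$ be minimizers in the classes given by Theorem~\ref{th:identity}, and put $F(q)\coloneqq\log\sum_j\cE_q(u_j)$. The maps $u_j$ are continuous, so their classes do not depend on the exponent. By Proposition~\ref{pr:sub}, $f\le F$, with equality at $p$.

Normalize the measures $|\delta u_j|^p\dd\mu$ so that their total mass is one, and let $P$ be the resulting distribution of $X=\log|\delta u_j|$. Then
\[
 F(q)=\log\Big(1-\frac nq\Big)+\log\int\exp\big((q-p)X\big)\dd P+{\rm const}.
\]
We have $X\le\log\diam\cN$, and Theorem~\ref{th:reg} (1) gives $P(X\le-L)\le C\exp(-cL)$. Hence $|F''|\le C(p_0)$ for $|q-p|\le c(p_0)$. By Theorem~\ref{th:reg} (2),
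\[
 |F'(p)|=\Big|\frac1{p-n}-\frac1p+\int X\dd P\Big|\le C,
\]
with $C$ independent of $p_0$. Therefore
\[
 f(q)\le f(p)+F'(p)(q-p)+C'(q-p)^2\qquad\text{for }|q-p|\le c(p_0),
\]
where $C'=C'(n,\cN,p_0)$. Exchanging $p$ and $q$ shows that $f$ is locally Lipschitz, with $|f'|\le C$ almost everywhere on $(n,\infty)$. This is \eqref{eq:lip} for $s,t<1$. Moreover, the continuous function $f(p)-C'p^2$ has a local supporting line from above at each point of $[p_0,\infty)$, so it is concave there.

It remains to prove that $m_s(\alpha)\to m_1(\alpha)$ as $s\to1$. Proposition~\ref{pr:sub} and \eqref{eq:BBM} give $\limsup_{s\to1}m_s(\alpha)\le m_1(\alpha)$. Conversely, apply Theorem~\ref{th:reg} (3) to the maps $u_j$, and approximate them by smooth maps, uniformly and in $W^{1,n}$. This gives $m_1(\alpha)\le(1+C(p-n))\,m_s(\alpha)$.
\end{proof}

\subsection{The generators: Proof of Theorem~\ref{th:gen}}

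\begin{proof}[Proof of Theorem~\ref{th:gen}]
Let $Y_t$ consist of the classes $\alpha\ne0$ that cannot be written as a sum of classes $\alpha_j$ all satisfying $m_t(\alpha_j)\le m_t(\alpha)-\theta_t/2$. Then (1) follows by induction on $\lfloor2m_t(\beta)/\theta_t\rfloor$.

Suppose that $s$ is as in (2) and that $\#_s\alpha$ is not attained. Then the decomposition in Theorem~\ref{th:identity} has at least two terms. Applying Theorem~\ref{th:lip} twice, we get, for small $c$,
\[
 \sum_jm_t(\alpha_j)\le\exp\Big(2C\Big|\frac1s-\frac1t\Big|\Big)m_t(\alpha)\le m_t(\alpha)+\frac{\theta_t}2 .
\]
Every term on the left is at least $\theta_t$. Hence every term is at most $m_t(\alpha)-\theta_t/2$, and so $\alpha\notin Y_t$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{co:gen}]
For each $t\in[s_0,1]$, a finite subset of $Y_t$ generates $\pi_n(\cN)$. By Theorem~\ref{th:gen}, it is attained for all $s<1$ in a neighborhood of $t$. Now use the compactness of $[s_0,1]$.
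\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:const}]
The function $\log(\bar C_s/(1-s)^\kappa)$ is the supremum over $\alpha$ of $\log I(\alpha)-\kappa\log m_s(\alpha)$. By Theorem~\ref{th:lip}, these functions have a common Lipschitz constant with respect to $1/s$.
\end{proof}

\section{An exchange of generators: Proof of Theorem~\ref{th:sharp}}

We represent the three nontrivial classes by three spheres of different shapes. We then move the spheres far apart, so that no minimizer can visit two of them.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Put $p_i\coloneqq n/s_i$, so that $p_1<p_2$. We consider only $p\in[p_1,p_2]$.

\emph{Step 1: three spheres.}
In this step constants depend only on $n,p_1,p_2$. For a large integer $d$, choose a smooth map $g\colon\S^n\to\S^n$ of degree $d$ with Lipschitz constant at most $Cd^{1/n}$. Then $E_p(g)\le Cd$. Put $r\coloneqq d^{-2/(p_1+p_2)}$ and
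\[
 \Sigma_1\coloneqq\S^n,\qquad\Sigma_2\coloneqq\{(rx,rg(x))\colon x\in\S^n\},\qquad\Sigma_3\coloneqq r\,\S^n .
\]
Let $a_i(p)$ be the infimum of $\cE_p$ over maps $\S^n\to\Sigma_i$ of odd degree. Then $a_1,a_2,a_3$ are comparable to $1$, $dr^p$ and $r^p$, respectively. The upper bounds come from the obvious parametrizations. The lower bounds come from Lemma~\ref{la:gap} and, for $\Sigma_2$, from \eqref{eq:degree} applied to the second component. For large $d$ we thus have
\begin{equation}\label{eq:exchange}
 a_2>a_1+a_3\ \text{ at }p_1,\qquad a_1>a_2+a_3\ \text{ at }p_2 .
\end{equation}
By Theorem~\ref{th:lip}, each $a_i$ is continuous, and $\log a_1$ has a Lipschitz constant $C_0=C_0(n)$. The sets $\Sigma_2$ and $\Sigma_3$ have diameter at most $3r$. So for $i=2,3$ and $q>p$,
\begin{equation}\label{eq:slope}
 \log a_i(q)-\log a_i(p)\le(C+\log 3r)(q-p)\le-(C_0+1)(q-p),
\end{equation}
if $d$ is large. We fix such a $d$.

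\emph{Step 2: the target.}
Take a finite connected complex with $\pi_n\cong\Z_2\times\Z_2$. For $n=1$ we use a presentation complex, and for $n\ge2$ a wedge of two Moore spaces. Let $M$ be the smooth boundary of a regular neighborhood of this complex in a Euclidean space of large dimension. Then $M$ is stably parallelizable, $\pi_n(M)=\{0,\alpha_1,\alpha_2,\alpha_3\}$, and distinct elements give distinct free classes. Represent the $\alpha_i$ by disjoint embedded spheres, which we call cores. Their normal bundles are trivial, so they have disjoint closed neighborhoods $U_i\cong\Sigma_i\times\bar B^k$, with coordinates $(x,y)$.

Choose an embedding $G$ of $M$ into a Euclidean space which, on each $U_i$, is the inclusion of $\Sigma_i\times\bar B^k$ followed by a Euclidean isometry. Choose smooth functions $f$ and $\chi$ on $M$ with $f=(y,i)$ and $\chi=|y|^2$ on $U_i$, and with $\chi>0$ elsewhere. Put
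\[
 F\coloneqq(f,\chi,\chi G),\qquad\cN_R\coloneqq(G,RF)(M),\qquad R\ge1 .
\]
The fibers of $F$ are the three cores and single points.

We claim that the reach of $\cN_R$ is bounded below independently of $R$. For $a,b\in M$ write $\Delta G=G(b)-G(a)$, and similarly for other functions. There is $\xi\in T_aM$ with
\[
 |\Delta G-\mathrm dG_a\xi|\le C|\Delta G|^2,\qquad|\Delta F-\mathrm dF_a\xi|\le C|\Delta G|\,|\Delta F| .
\]
For distant points take $\xi=0$. For nearby points take $\xi=b-a$ in local coordinates, using product coordinates near the cores. Away from the cores $F$ is an immersion, and both inequalities are clear. Near a core, the Taylor remainder of $F$ is at most $C|\xi|(|\Delta y|+\chi(a)|\xi|)$, while $|\Delta y|+\chi(a)|\xi|\le C|\Delta F|$. This proves the two inequalities. Since $R|\Delta G||\Delta F|\le|\Delta G|^2+R^2|\Delta F|^2$, they imply
\[
 \dist(w'-w,T_w\cN_R)\le C|w'-w|^2\qquad\text{for all }w,w'\in\cN_R ,
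\]
with $C$ independent of $R$. The claim follows from \cite[Theorem 4.18]{F}.

\emph{Step 3: the minimizers.}
The $i$-th core of $\cN_R$ is congruent to $\Sigma_i$. Hence $m_s(\alpha_i)\le a_i(p)$, which is independent of $R$. By Lemma~\ref{la:diam}, $F$ has oscillation at most $C/R$ on the image of any minimizer. Fix $R$ so large that every subset of $M$ with this property lies in a coordinate ball or in some $U_i$. This is possible by compactness. Let $\cN\coloneqq\cN_R$.

A minimizer in $\alpha_i$ must then take its values in $U_i$, and its $x$-component has odd degree. Passing to this component does not increase distances. Therefore
\begin{equation}\label{eq:attained}
 \text{if $\#_s\alpha_i$ is attained, then $m_s(\alpha_i)=a_i(p)$.}
\end{equation}
Each $\alpha_i$ is the sum of the other two. By \eqref{eq:exchange} and Proposition~\ref{pr:sub}, $\alpha_2$ is not attained at $s_1$, and $\alpha_1$ is not attained at $s_2$. This proves (1).

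A decomposition of $\alpha_1$ contains either $\alpha_1$ or both $\alpha_2$ and $\alpha_3$. So Theorem~\ref{th:identity} and \eqref{eq:attained} give
\[
 m_{n/p}(\alpha_1)=\min\{a_1(p),\ a_2(p)+a_3(p)\}.
\]
By \eqref{eq:exchange}, the two entries agree at some $p_*\in(p_1,p_2)$. At $p_*$, the left difference quotients of $\log m_{n/p}(\alpha_1)$ are at least $-C_0$. By \eqref{eq:slope}, the right difference quotients are at most $-C_0-1$. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM1} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal control and partial differential equations}, pages 439--455. IOS, Amsterdam, 2001.

\bibitem{BBM2} J.~Bourgain, H.~Brezis, and P.~Mironescu. Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications. \emph{J. Anal. Math.}, 87:77--101, 2002.

\bibitem{BBM3} J.~Bourgain, H.~Brezis, and P.~Mironescu. Lifting, degree, and distributional Jacobian revisited. \emph{Comm. Pure Appl. Math.}, 58:529--551, 2005.

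\bibitem{BL} L.~Brasco and E.~Lindgren. Higher Sobolev regularity for the fractional $p$-Laplace equation in the superquadratic case. \emph{Adv. Math.}, 304:300--354, 2017.

\bibitem{BN} H.~Brezis and L.~Nirenberg. Degree theory and BMO. I. Compact manifolds without boundaries. \emph{Selecta Math. (N.S.)}, 1:197--263, 1995.

\bibitem{C} L.~A. Caffarelli. Regularity theorems for weak solutions of some nonlinear systems. \emph{Comm. Pure Appl. Math.}, 35:833--838, 1982.

\bibitem{DGM} A.~Detaille, A.~Grzela, and K.~Mazowiecka. Existence of minimizing $n$-harmonic maps in homotopy classes by critical exponents. arXiv:2506.05060.

\bibitem{DK} F.~Duzaar and E.~Kuwert. Minimization of conformally invariant energies in homotopy classes. \emph{Calc. Var. Partial Differential Equations}, 6:285--313, 1998.

\bibitem{F} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

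\bibitem{KM} T.~Kostrzewa and K.~Mazowiecka. Existence of minimal maps of degree one in $W^{\frac1p,p}(\S^1,\S^1)$ for $p\in[p',2]$, where $p'\approx1.13924$. arXiv:2508.00529.

\bibitem{MMS1} D.~Martino, K.~Mazowiecka, and A.~Schikorra. Minimizing and non-minimizing degree one $W^{s,1/s}$-harmonic maps between spheres. arXiv:2606.15644.

\bibitem{MMS2} D.~Martino, K.~Mazowiecka, and A.~Schikorra. On minimizing $W^{s,1/s}$-maps between circles. arXiv:2606.15713.

\bibitem{MS1} K.~Mazowiecka and A.~Schikorra. Minimal $W^{s,\frac ns}$-harmonic maps in homotopy classes. \emph{J. Lond. Math. Soc. (2)}, 108:742--836, 2023.

\bibitem{MS2} K.~Mazowiecka and A.~Schikorra. $s$-stability for $W^{s,n/s}$-harmonic maps in homotopy groups. arXiv:2308.14620.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck. A regularity theory for harmonic maps. \emph{J. Differential Geom.}, 17:307--335, 1982.

\bibitem{Sh} D.~R. Sheehy. New bounds on the size of optimal meshes. \emph{Computer Graphics Forum}, 31(5):1627--1635, 2012.

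\bibitem{VS} J.~Van Schaftingen. Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps. \emph{Adv. Nonlinear Anal.}, 9:1214--1250, 2020.

\end{thebibliography}

\end{document}
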